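# Exact quantum master equations for molecular aggregates in harmonic baths: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a molecular aggregate whose monomers need not be identical and whose excitonic couplings may depend on the nuclear coordinates. Its vibrational modes are coupled bilinearly to harmonic baths with arbitrary correlations. We show that the reduced density matrix obeys an exact time-local differential equation of finite order if and only if the vibronic force on every mode reached by the baths is a constant of motion. When this condition holds, we give the equation and its solution for all initial states of the aggregate, including optical coherences. When it fails, the exact generator contains derivatives of every order, at any temperature and any nonzero coupling strength. In particular, exciton transfer rules out an exact equation of finite order as soon as the baths of the monomers are less than fully correlated.

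## I. Introduction

Energy transfer and the optical response of molecular aggregates are commonly modeled by coupling electronic states and a few vibrations to a harmonic bath [1,2]. Eliminating the bath leads to a master equation for the reduced density matrix. As a rule, this equation is either perturbative or the first member of an infinite hierarchy [3]. A time-local generator can be defined formally by a cumulant expansion [4], but the series can seldom be summed.

Closed exact equations are known for the damped harmonic oscillator [5–9], for driven and coupled oscillators [10–12], and for general Gaussian systems [13,14]. Gelin, Egorova, and Domcke (GED) [15] found one for an interacting vibronic system. Their aggregate consists of identical monomers in a common bath, and its initial state commutes with the exciton number. A recent treatment of an optomechanical oscillator likewise works at a fixed value of the conserved number [16].

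GED stated, without proof, that an exact equation cannot be derived in three situations: for coherences between different exciton numbers, for unequal monomers (apart from a special scaling), and for partially correlated baths. It is also a familiar expectation that nonlinearity combined with memory produces derivatives of all orders [17]. The closest negative theorem we know is that of Karrlein and Grabert [8], which concerns correlated initial states of a harmonic oscillator. To our knowledge, there is no criterion that decides which vibronic Hamiltonians have a closed equation.

Here we derive such a criterion, Eq. (6). We prove that it is sufficient by constructing the master equation, which covers optical coherences and a family of aggregates with unequal monomers. We then prove that it is necessary, so that the construction reaches every model of the class considered that has an exact equation of finite order. The first two obstacles named by GED can thus be overcome, the second to an extent that we determine exactly. The third becomes a theorem.

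Throughout, $\hbar=1$.

## II. Derivation of the master equation

The total Hamiltonian is $H=H_S+H_B+H_{SB}$. The system has finitely many electronic states and $d$ vibrational modes, with mass-weighted coordinates $X$ and momenta $P$:

$$H_S=\tfrac12P\cdot P+\tfrac12X\cdot KX+V(X),\qquad V(X)=X\cdot F+E(X). \tag{1}$$

Here $K$ is a real symmetric matrix that includes any counterterm. The components $F_\alpha$ are Hermitian electronic matrices, which need not commute. The Hermitian matrix $E(X)$ contains the excitonic Hamiltonian and any anharmonic corrections. We assume that $E$ is smooth and that it and all its derivatives are bounded. The bath is described by

$$H_B=\tfrac12\sum_i(p_i^2+\omega_i^2x_i^2),\qquad H_{SB}=-X\cdot B,\qquad B=\sum_ic_ix_i , \tag{2}$$

with arbitrary vectors $c_i\in\mathbb R^d$. In terms of the matrix spectral density $g(\omega)=\frac\pi2\sum_ic_ic_i^T\delta(\omega-\omega_i)/\omega_i$, the response and noise kernels are

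$$\eta(t)=\frac2\pi\int_0^\infty g(\omega)\sin\omega t\,d\omega,\qquad \nu(t)=\frac1\pi\int_0^\infty g(\omega)\coth\frac{\omega}{2k_BT_B}\cos\omega t\,d\omega . \tag{3}$$

We also need the matrix

$$\Lambda=\dot\eta(0)=\sum_ic_ic_i^T. \tag{4}$$

The bath may be finite or continuous. In the latter case we require $\int(\omega^{-1}+e^{\epsilon\omega})\,\mathrm{tr}\,g\,d\omega<\infty$ for some $\epsilon>0$. This admits Ohmic, sub-Ohmic, and super-Ohmic baths with an exponential cutoff. Both kernels are then analytic in a strip around the real axis.

The initial state is $\rho(0)\otimes\rho_B$, where $\rho_B$ is the thermal state of $H_B$ at a temperature $T_B\ge0$. When taking derivatives, we use the dense set of states $\rho(0)$ whose kernels are Schwartz functions. The force $-\nabla V$ is bounded together with its derivatives, so all moments of $X$, $P$, $B$, and the time derivatives of $B$ remain finite. Expectation values are therefore smooth in $t$ and may be differentiated by means of the Heisenberg equation.

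We call $\mathcal F=\nabla V$ the vibronic force, omitting the conventional sign. It commutes with $H_B+H_{SB}$, and its rate of change is

$$\dot{\mathcal F}=i[H_S,\mathcal F]=\tfrac12\sum_\beta\{P_\beta,\partial_\beta\nabla E\}+i[V,\mathcal F]. \tag{5}$$

Let $\mathcal R$ be the span of all vectors $K^nc_i$. It consists of the modes that the bath reaches directly or through harmonic couplings (the controllable subspace of linear systems theory [18]). The *closure condition* is that $r\cdot\dot{\mathcal F}=0$ for all $r\in\mathcal R$. By the Cayley–Hamilton theorem, this is the finite set of equations

$$\Lambda K^n\dot{\mathcal F}=0,\qquad n=0,\dots,d-1. \tag{6}$$

Suppose that Eq. (6) holds, and let $r\in\mathcal R$. Only the first term of Eq. (5) contains momenta, so $r\cdot\nabla E$ is constant. Since $E$ is bounded, this constant is zero. The second term then gives $[V(X),r\cdot F]=0$ for all $X$. Taking $X$ large shows that $r\cdot F$ commutes with every $F_\beta$, and hence also with $E(X)$.

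Write $X=R+Q$, $P=P_R+P_Q$, and $F=F_R+F_Q$ according to the decomposition $\mathcal R\oplus\mathcal R^\perp$. The symmetric matrix $K$ preserves both subspaces. Therefore $H$ is the sum of two commuting operators,

$$\begin{aligned}H^{(R)}&=\tfrac12P_R^2+\tfrac12R\cdot KR+R\cdot F_R-R\cdot B+H_B,\\ H^{(Q)}&=\tfrac12P_Q^2+\tfrac12Q\cdot KQ+Q\cdot F_Q+E(Q).\end{aligned} \tag{7}$$

This generalizes the center-of-mass separations of Refs. [11,15]. The rest of this section uses only Eq. (7), so $E(Q)$ may be unbounded here, as long as $H^{(Q)}$ is self-adjoint and commutes with $F_R$.

Let $\Pi_a$ be the joint spectral projectors of the components of $F_R$, with eigenvalue vectors $f_a\in\mathcal R$. Apart from the unitary evolution under $H^{(Q)}$, the block $\Pi_a\rho_{\rm tot}\Pi_b$ describes oscillators driven by $f_a$ on the left and by $f_b$ on the right. We eliminate the bath from such a block by the Langevin method of Refs. [7,9,12].

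The Heisenberg equations of the full model give

$$B(t)=B_0(t)+(\eta*X)(t),\qquad \ddot X+KX-\eta*X=B_0-\mathcal F. \tag{8}$$

Here $B_0(t)$ is the freely evolving bath force, and $*$ denotes convolution over $[0,t]$. Let the symmetric matrix $G(t)$ solve $\ddot G+KG-\eta*G=0$ with $G(0)=0$ and $\dot G(0)=1$. Every solution of $\ddot x+Kx-\eta*x=j$ satisfies

$$\begin{pmatrix}x(t)\\ \dot x(t)\end{pmatrix}=T(t)\begin{pmatrix}x(0)\\ \dot x(0)\end{pmatrix}+\int_0^t\begin{pmatrix}G(t-s)\\ \dot G(t-s)\end{pmatrix}j(s)\,ds,\qquad T=\begin{pmatrix}\dot G&G\\ \ddot G&\dot G\end{pmatrix}. \tag{9}$$

The matrix $T$ is analytic and $T(0)=1$, so it is invertible except at isolated times. Convolving the upper row of Eq. (9) with $\eta$ and eliminating the initial data, we obtain

$$(\eta*x)(t)=A_1(t)x(t)+A_2(t)\dot x(t)+\int_0^tw(t,s)j(s)\,ds, \tag{10}$$

where

$$(A_1,A_2)=(\eta*\dot G,\ \eta*G)\,T^{-1},\qquad w(t,s)=(\eta*G)(t-s)-A_1(t)G(t-s)-A_2(t)\dot G(t-s). \tag{11}$$

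Equations (8)–(11) hold whether or not the closure condition is satisfied.

Now let $U_\pm$ be the propagators of $H^{(R)}$ with $F_R$ replaced by piecewise constant vectors $f_\pm(s)$. Put $\bar f=(f_++f_-)/2$ and $\Delta=f_+-f_-$. For an arbitrary operator $\varrho_0$ of the $R$ oscillators, define

$$\varrho_{\rm tot}=U_+(\varrho_0\otimes\rho_B)U_-^\dagger,\qquad \varrho=\mathrm{Tr}_B\,\varrho_{\rm tot}.$$

We write $Z=(R,P_R)$ and $k=(k_R,k_P)$, and mark with a bar the Heisenberg operators for the mean force $\bar f$.

The commutators of the barred operators are numbers, so the Magnus expansion terminates. In the interaction picture of the mean force, $U_\pm$ becomes $e^{i\phi}e^{\pm C}$, where $C=-\frac i2\int_0^t\Delta\cdot\bar R\,ds$. The phase $\phi$ is quadratic in $\Delta$ and thus the same for both signs. For any linear operator $C'$ one has $e^Ce^{C'}e^C=e^{C'+2C}$. It follows that

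$$\mathrm{Tr}\big[e^{ik\cdot Z+i\lambda\cdot B}\varrho_{\rm tot}\big]=\mathrm{Tr}\big[e^{i\ell+i\lambda\cdot\bar B(t)}\varrho_0\otimes\rho_B\big],\qquad \ell=k\cdot\bar Z(t)-\int_0^t\Delta\cdot\bar R\,ds. \tag{12}$$

Equation (9) with $j=B_0-\bar f$ gives $\ell=k_0\cdot Z+\int_0^ty\cdot(B_0-\bar f)\,ds$, where

$$y(s)=G(t-s)k_R+\dot G(t-s)k_P-\int_s^tG(s'-s)\Delta(s')\,ds',\qquad k_0=(-\dot y(0),\,y(0)). \tag{13}$$

At $\lambda=0$, the Gaussian average over the bath yields the characteristic function $\chi(k,t)=\mathrm{Tr}[e^{ik\cdot Z}\varrho(t)]$:

$$\chi(k,t)=\chi(k_0,0)\exp\Big[-i\int_0^ty\cdot\bar f\,ds-\frac12\int_0^t\!\!\int_0^ty(s)\cdot\nu(s-s')y(s')\,ds\,ds'\Big]. \tag{14}$$

This is the Feynman–Vernon solution [19] with unequal forces, of the kind used for optical responses in Ref. [20].

To obtain a closed equation, we must express $S=\mathrm{Tr}_B(B\varrho_{\rm tot})$ through $\varrho$. By Eqs. (8) and (10),

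$$\bar B(t)=A_1\bar R(t)+A_2\bar P_R(t)+B_0(t)+\int_0^tw(t,s)[B_0(s)-\bar f(s)]\,ds.$$

Apply $-i\partial_\lambda$ to Eq. (12) at $\lambda=0$. The first two terms of $\bar B$ act as derivatives with respect to $k$ and produce an anticommutator. The other terms only modify the exponent in Eq. (14). The result is

$$\mathrm{Tr}[e^{ik\cdot Z}S]=\tfrac12\mathrm{Tr}\big[e^{ik\cdot Z}\{A_1R+A_2P_R,\varrho\}\big]+\chi\int_0^t\big[i\tilde\nu(t,s)y(s)-w(t,s)\bar f(s)\big]ds, \tag{15}$$

with $\tilde\nu(t,s)=\nu(t-s)+\int_0^tw(t,s')\nu(s'-s)\,ds'$.

The functions $k_P\chi$ and $k_R\chi$ are the characteristic functions of $[R,\varrho]$ and $-[P_R,\varrho]$, respectively. Inserting Eq. (13) into Eq. (15) therefore gives

$$S=\tfrac12\{A_1R+A_2P_R,\varrho\}+i[D_1R-D_2P_R,\varrho]-\varrho\int_0^t\big[w(t,s)\bar f(s)+i\zeta(t,s)\Delta(s)\big]ds, \tag{16}$$

where

$$\zeta(t,s)=\int_0^s\tilde\nu(t,s')G(s-s')\,ds',\qquad D_1=\int_0^t\tilde\nu(t,s)\dot G(t-s)\,ds,\qquad D_2=\zeta(t,t). \tag{17}$$

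Equation (16) is linear in $\varrho_0$. It thus remains valid when $R$ is initially entangled with $Q$ or with the electrons.

In the block $(a,b)$ we have $f_+=f_a$ and $f_-=f_b$. Multiplication by $\bar f$ is then the action of $\frac12\{F_R,\cdot\}$, and multiplication by $\Delta$ is the action of $[F_R,\cdot]$. Define

$$A_3=\int_0^tw(t,s)\,ds,\qquad D_3=\int_0^t\zeta(t,s)\,ds, \tag{18}$$

$$\Theta=A_1X+A_2P-A_3\mathcal F,\qquad \Xi=D_1X-D_2P-D_3\mathcal F. \tag{19}$$

All six coefficient matrices vanish on $\mathcal R^\perp$. Hence $\Theta$ and $\Xi$ involve only $R$, $P_R$, and $F_R$, and they commute with $H^{(Q)}$. Summing over the blocks gives $\mathrm{Tr}_B(B\rho_{\rm tot})=\frac12\{\Theta,\rho\}+i[\Xi,\rho]$. We insert this into the bath trace of the Liouville–von Neumann equation,

$$\partial_t\rho=-i[H_S,\rho]+i\sum_\alpha[X_\alpha,\mathrm{Tr}_B(B_\alpha\rho_{\rm tot})],$$

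and arrive at

$$\boxed{\;\partial_t\rho=-i[H_S,\rho]+\sum_{\alpha=1}^d\Big(\frac i2\big[X_\alpha,\{\Theta_\alpha(t),\rho\}\big]-\big[X_\alpha,[\Xi_\alpha(t),\rho]\big]\Big).\;} \tag{20}$$

This is our first main result. *Under the closure condition (6), Eq. (20) is exact for every initial state of the system.* Its coefficients depend only on $K$, $g$, and the temperature. As for a single oscillator, they may be singular at the isolated zeros of $\det T$, whereas the solution (14) holds at all times.

The derivation also covers instantaneous pulses that act on the electronic and $Q$ variables. One inserts the projectors $\Pi_a$ on both sides between successive pulses. Each resulting Liouville pathway has piecewise constant $f_\pm$, so Eqs. (14) and (16) apply to it unchanged. The correlations with the bath that build up between the pulses are retained.

## III. Necessity of the closure condition

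In the coordinate representation, Eq. (20) is a partial differential equation. We now ask when there is any exact equation of the much more general form

$$\partial_t\rho(X,X',t)=\mathcal L_t\rho=\sum_{|\alpha|+|\alpha'|\le m_0}L_{\alpha\alpha'}(t,X,X')\,\partial_X^\alpha\partial_{X'}^{\alpha'}\rho(X,X',t), \tag{21}$$

valid for all initial states on some interval $0\le t<t_0$. The order $m_0$ is finite but arbitrary. The coefficients are arbitrary linear maps on electronic matrices and may depend on the Hamiltonian in any way. We require only that they be smooth in $(t,X,X')$, including at $t=0$, and that they and their derivatives grow at most polynomially in the coordinates. It will suffice to test Eq. (21) against the mean momentum.

Let $\Phi_t(O)=\mathrm{Tr}_B[\rho_Be^{iHt}Oe^{-iHt}]$ for a system operator $O$, and put $\kappa(t,s)=\int_0^sw(t,s')\,ds'$. We apply Eq. (10) to Eq. (8), average over the bath, and integrate by parts in $s$. This gives the exact identity

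$$\mathrm{Tr}_B[\rho_BB(t)]=\Phi_t(\Theta)+\mathcal J(t),\qquad \mathcal J(t)=\int_0^t\kappa(t,s)\,\Phi_s(\dot{\mathcal F})\,ds. \tag{22}$$

The Heisenberg equation gives $\partial_t\Phi_t(P)=\Phi_t(\Theta-KX-\mathcal F)+\mathcal J(t)$. Equation (21), on the other hand, would give $\partial_t\Phi_t(P)=\Phi_t(\mathcal L_t^\dagger P)$. Integration by parts along the diagonal $X=X'$ shows that $\mathcal L_t^\dagger P$ is a differential operator of order at most $m_0+1$. For any vector $e$, the operator $a_t=e\cdot(\mathcal L_t^\dagger P+KX+\mathcal F-\Theta)$ then has order at most $m_0+1$ and satisfies

$$\Phi_t(a_t)=e\cdot\mathcal J(t). \tag{23}$$

Since $\Phi_0$ is the identity, Eq. (23) determines the Taylor coefficients of $a_t\sim\sum_nt^na_n$ recursively. We shall show that their orders are unbounded if Eq. (6) fails.

Assume from now on that it fails. The vectors $r$ with $r\cdot\dot{\mathcal F}=0$ form a subspace of $\mathbb R^d$. Let $\Pi$ be the projector onto its orthogonal complement. Then $\dot{\mathcal F}=\Pi\dot{\mathcal F}$, and $r\cdot\dot{\mathcal F}\ne0$ for every nonzero $r$ in the range of $\Pi$. There is a smallest $p\ge0$ with $\Lambda K^p\Pi\ne0$. Choose $e$ so that

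$$r=(-1)^p\,\Pi K^p\Lambda e\ne0. \tag{24}$$

For $n<p$, the equation $\Lambda K^n\Pi=0$ implies $c_i^TK^n\Pi=0$ for all $i$, and therefore $\eta(\tau)K^n\Pi=0$.

We first determine $\kappa$ at short times. Let $G_0(\tau)=\sum_n(-K)^n\tau^{2n+1}/(2n+1)!$ be the undamped Green function. Fix $v=\Pi v$ and $0<s<t$, and consider the trajectory

$$x(s')=G_0(s-s')v\quad(s'<s),\qquad x(s')=0\quad(s'\ge s).$$

It has $x(t)=\dot x(t)=0$ and corresponds to the source $j(s')=\delta(s'-s)v-(\eta*x)(s')$. Equation (10) gives

$$w(t,s)v=(\eta*x)(t)+\int_0^tw(t,s')(\eta*x)(s')\,ds'. \tag{25}$$

The first $p$ terms of $G_0v$ are annihilated by $\eta$, and $\eta(\tau)=\Lambda\tau+O(\tau^3)$. Thus $\eta*x=O(t^{2p+3})$ on $[0,t]$. Equation (11) shows that $w=O(t^2)$, so the integral in Eq. (25) is $O(t^{2p+6})$. Consequently,

$$w(t,s)v=(-1)^p\Lambda K^pv\int_0^s(t-s')\frac{(s-s')^{2p+1}}{(2p+1)!}\,ds'+O(t^{2p+5}).$$

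One more integration yields

$$e^T\kappa(t,\sigma t)\Pi=t^{2p+4}\big[h(\sigma)\,r^T+O(t^2)\big],\qquad h(\sigma)=\int_0^\sigma(1-\sigma')\frac{(\sigma-\sigma')^{2p+2}}{(2p+2)!}\,d\sigma'. \tag{26}$$

The left side is smooth in $(t,\sigma)$, and $h(\sigma)>0$ for $0<\sigma\le1$.

We next isolate the leading part of each $a_n$. The Taylor coefficients of $\Phi_t$ are

$$\Phi^{(n)}(O)=\frac1{n!}\mathrm{Tr}_B\big[\rho_B\,(i\,\mathrm{ad}_H)^nO\big],\qquad \mathrm{ad}_HO=[H,O].$$

Below we assign a degree to the operators that occur in this expansion, with three properties:

1. The map $i\,\mathrm{ad}_H$ raises the degree by at most one, and the bath average does not raise it.
2. If a system operator $O$ has degree at most $n$, and $\hat O$ is its part of degree $n$, then the part of degree $n+1$ of $i[H,O]$ is a system operator $\mathcal D\hat O$. Here $\mathcal D$ is a fixed linear map.
3. Every component of $\dot{\mathcal F}$ has degree at most one. The operator $r\cdot\dot{\mathcal F}$ has degree $q\in\{0,1\}$, with leading part $Y\neq0$.

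By the first two properties, $\Phi^{(n)}$ raises the degree by at most $n$ and acts on leading parts as $\mathcal D^n/n!$.

By Eq. (26), the expansion of $e\cdot\mathcal J(t)$ starts at order $t^{2p+5}$. Its coefficient of $t^{2p+5+n}$ has degree at most $n+q$, and the part of that degree is

$$\frac{\mathcal D^nY}{n!}\int_0^1h(\sigma)\sigma^n\,d\sigma .$$

The $O(t^2)$ remainder in Eq. (26) does not affect this part, since by the third property it contributes degree at most $n-1$.

Induction in Eq. (23) now shows that $a_n=0$ for $n<2p+5$ and that $a_{2p+5+n}$ has degree at most $n+q$. The parts $\hat a_n$ of $a_{2p+5+n}$ of that degree obey the identity of formal power series

$$e^{t\mathcal D}\sum_nt^n\hat a_n=\int_0^1h(\sigma)\,e^{\sigma t\mathcal D}Y\,d\sigma .$$

Its solution is

$$\hat a_n=\frac{(-1)^n\mu_n}{n!}\,\mathcal D^nY,\qquad \mu_n=\int_0^1h(\sigma)(1-\sigma)^n\,d\sigma>0. \tag{27}$$

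Because every $\mu_n$ is positive, the integration over the past cannot cancel any of these terms. It remains to define the degree and evaluate $\mathcal D^nY$. There are two cases.

*First case: $r\cdot\nabla E\not\equiv0$.* Let the degree be the order in $P$, with bath operators and matrix functions of $X$ having degree zero. Only the kinetic energy raises the degree, so $\mathcal D=P\cdot\nabla$. By Eq. (5), $q=1$ and $Y=(P\cdot\nabla)(r\cdot\nabla E)$. Hence

$$\mathcal D^nY=(P\cdot\nabla)^{n+1}(r\cdot\nabla E). \tag{28}$$

If this vanished for some $n$, then $r\cdot\nabla E$ would be a polynomial. Being bounded, it would be constant, and the boundedness of $E$ would force the constant to be zero. This is excluded, so all three properties hold and $a_{2p+5+n}$ has order $n+1$ for every $n$.

*Second case: $r\cdot\nabla E\equiv0$.* Rotate the coordinates so that $r$ points along the first axis. Then $E$ depends only on the remaining coordinates $X_\perp$. Every operator in the expansion is a finite sum of terms $bX_1^jP_1^l$, where $b$ is built from $P_\perp$, bath operators, and matrix functions of $X_\perp$. Assign to such a term the degree $j+2l$.

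Put $W=F_1+\sum_{\beta>1}K_{1\beta}X_\beta$. A direct calculation gives

$$i[H,bX_1^jP_1^l]=j\,b\,X_1^{j-1}P_1^{l+1}+i[W-B_1,b]\,X_1^{j+1}P_1^l+\dots, \tag{29}$$

where the omitted terms have degree at most $j+2l$. For a system operator $b$, the term with $B_1$ drops out. The first two properties therefore hold with $\mathcal D=P_1\partial_{X_1}+iX_1\,\mathrm{ad}_W$, where $X_1$ and $P_1$ are treated as commuting variables in leading parts.

Equation (5) contains no $P_1$ and is at most linear in $X_1$. Moreover,

$$r\cdot\dot{\mathcal F}=Y=i|r|\,[V_\perp,F_1]\ne0,\qquad V_\perp=\sum_{\beta>1}X_\beta F_\beta+E(X_\perp).$$

The third property thus holds with $q=0$. On matrix functions of $X_\perp$, $\mathrm{ad}_W$ reduces to $\mathrm{ad}_{F_1}$. Differentiation with respect to $\tau$ then verifies that

$$e^{\tau\mathcal D}Y=\exp\!\big[i\big(\tau X_1+\tfrac12\tau^2P_1\big)\,\mathrm{ad}_{F_1}\big]Y. \tag{30}$$

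The part of $\mathcal D^{2n}Y$ that is independent of $X_1$ is therefore a nonzero multiple of $P_1^n\,\mathrm{ad}_{F_1}^{\,n+1}V_\perp$. Since $F_1$ is Hermitian, $\mathrm{ad}_{F_1}$ is diagonalizable, and all its positive powers have the same kernel. The matrix $V_\perp$ is not identically in this kernel, because $Y\neq0$. Thus $a_{2p+5+2n}$ has order at least $n$ for every $n$.

In both cases the orders exceed any bound $m_0+1$. We have reached our second main result. *For the Hamiltonians (1) and (2), an exact master equation of the form (21) exists on some interval $[0,t_0)$ if and only if the closure condition (6) holds. Whenever one exists, Eq. (20) is such an equation.* The noise kernel does not enter Eq. (27), so this conclusion is independent of the temperature.

One might still hope that a closed equation sets in after an initial transient. For linear vibronic models, in which $E$ is constant, we can exclude this for polynomial generators. By these we mean finite sums of maps $\rho\mapsto O\rho O'$, where $O$ and $O'$ are matrix polynomials in $X$ and $P$. No regularity in time is assumed.

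Let $\varphi(O)=\langle z,j|O|z,j'\rangle$, where $z$ is a coherent state and $j,j'$ are electronic states. These functionals separate matrix polynomials. For a matrix polynomial $O$ of degree $m$, the function $\varphi(\Phi_t(O))$ is analytic near the half-line $t\ge0$.

To see this, expand both propagators in Dyson series in $V$ and scale all intermediate times by $t$. By Wick's theorem, each integrand is a polynomial in the means and two-point functions of the linear problem (9). These are analytic in a strip, because $\eta$, $\nu$, and $G$ are. On compact sets, the term of orders $(n,n')$ is bounded by

$$\mathrm{const}^{\,n+n'+1}\,\frac{\sqrt{(n+n'+m)!}}{n!\,n'!},$$

so the series converges locally uniformly. It also follows that $\varphi(\mathcal J(t))$ is meromorphic.

Now fix $m$, choose a basis $O_l$ of the matrix polynomials of degree at most $m$, and choose functionals $\varphi_j$ for which the square matrix $\varphi_j(O_l)$ is invertible. The analytic matrix $\varphi_j(\Phi_t(O_l))$ is invertible at $t=0$, and hence outside a discrete set. Away from that set and the zeros of $\det T$, Cramer's rule leaves a single candidate $a_t$ of degree at most $m$ for a solution of Eq. (23). Its coefficients are meromorphic in $t$ and regular at $t=0$.

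Suppose that this candidate solves Eq. (23) for uncountably many $t$. Every meromorphic function $\varphi(\Phi_t(a_t)-e\cdot\mathcal J(t))$ then vanishes identically. The Taylor coefficients of $a_t$ solve the recursion above and have bounded order, which is impossible. Taking the union over $m$, we conclude: *if $E$ is constant and Eq. (6) fails, a polynomial generator can reproduce $\partial_t\rho(t)$ for all initial states at no more than countably many times.* In particular, it cannot do so on any time interval.

## IV. Discussion

Consider first the GED aggregate of $N$ identical monomers with vibrational mass $M$, vibronic coupling $\xi$, and exciton number $\hat N$. The matrix $K$ is a multiple of the identity, and every $c_i$ is parallel to $(1,\dots,1)$. Hence $\mathcal R$ contains only the center-of-mass mode, and $F_R=\xi\hat N/\sqrt{MN}$ is conserved. Equation (20) applies and contains the term

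$$\frac{\xi D_3(t)}{\sqrt{MN}}\,[R,[\hat N,\rho]]. \tag{31}$$

This term vanishes on the states treated in Ref. [15]. It completes the equation for optical coherences.

The change of variables in Ref. [15] implicitly starts the bath from the displaced equilibrium of each sector. Such a displacement adds a known mean to $B_0$ and changes only the c-number force in Eq. (16). With that choice, our diagonal blocks reduce to the shifted oscillator equation used there.

Next, let each monomer have its own mass $M_k$, frequency $\Omega_k$ (counterterm included), vibronic coupling $\xi_k$, and bath couplings $c_{ik}$. Take for $E$ a constant Frenkel Hamiltonian with hopping elements $J_{kl}$. If $n_k$ are the site occupations, $\sum_k\theta_kn_k$ commutes with $E$ exactly when $\theta_k=\theta_l$ on every bond. Equation (6) therefore becomes

$$\Omega_k^{2n}\,\frac{c_{ik}\xi_k}{M_k}=\Omega_l^{2n}\,\frac{c_{il}\xi_l}{M_l}\qquad\text{for all } i \text{ and } n\ge0,\ \text{whenever }J_{kl}\ne0. \tag{32}$$

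Within a connected cluster, $c_{ik}\xi_k/M_k$ must be independent of $k$. Unless it vanishes for all $i$, the frequencies must also coincide. Masses and Huang–Rhys factors may still vary from site to site. Different clusters may have different frequencies, correlated baths, and density–density interactions.

Reference [15] suggests scaling $M_k$, $\xi_k$, and $c_{ik}$ in proportion to one another. With a common site-dependent factor, $c_{ik}\xi_k/M_k$ is proportional to that factor. This scaling therefore violates Eq. (32) when coupled monomers differ.

For identical monomers with partially correlated baths, $g_{kl}=g(\omega)[\delta_{kl}+\gamma(1-\delta_{kl})]$, the matrix $\Lambda$ is positive definite whenever $0\le\gamma<1$. All modes then belong to $\mathcal R$. For $\xi\ne0$, Eq. (6) requires $E$ to be constant and to commute with every $n_k$. Any exciton transfer thus excludes an exact equation of finite order, however close $\gamma$ is to one.

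The size of the obstruction follows from Eqs. (22) and (26). Here $p=0$ and $\mu_0=1/30$, and conservation of $\hat N$ gives $\sum_k\dot{\mathcal F}_k=0$. For constant $E$, the part of the mean bath force that Eq. (20) misses is

$$\langle\mathcal J_k(t)\rangle=(1-\gamma)\,\frac{\Lambda_{11}\,\xi}{30\sqrt M}\,\langle\dot n_k\rangle_{t=0}\;t^5+O(t^6). \tag{33}$$

It is proportional to the exciton current and to the uncorrelated fraction of the bath. Physically, the bath responds to the past vibronic force. That force can be reconstructed from present observables by a finite expression only if it is conserved.

The criterion is not restricted to excitons. It excludes an exact equation of finite order for the quantum Rabi model with a damped mode, and for a linear conical intersection with a damped tuning or coupling mode. With a single electronic state and one mode, it shows that no smooth, bounded, nonconstant addition to the harmonic potential (with bounded derivatives) preserves closure of the Hu–Paz–Zhang type [6].

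The necessity proof has definite limits. It assumes finite spectral moments, so it does not cover a Drude cutoff or the white-noise limit. It also does not cover unbounded $E$ on the damped modes, such as a dependence of their frequencies on the electronic state. Generators that are integral operators, and hierarchies with auxiliary density matrices, are not excluded. Within the class defined by Eqs. (1) and (2), some such extension is unavoidable exactly when Eq. (6) fails.
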